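\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\def\ML{\mathcal{ML}}
\def\PML{\mathbb P\mathcal{ML}}
\def\WH{\mathfrak H}
\def\Mod{\mathrm{Mod}}
\def\ext{\mathrm{ext}}
\def\T{\mathcal T}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\D{\mathcal D}
\def\d{\mathrm d}
\def\Gb{\overline G}

\begin{document}

\title{\textbf{Geometric finiteness and non-conical limit points\\ in mapping class groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Whether a Kleinian group is geometrically finite can be read from its limit set. A. Beardon and B. Maskit showed that it is so exactly when every limit point is conical or bounded parabolic \cite{BM}. C. Bishop, building on work of F. Bonahon \cite{Bon}, showed that otherwise uncountably many limit points fail to be conical \cite{Bis}. This dichotomy has been extended to pinched negative curvature by M. Kapovich and B. Liu \cite{KaL}, to proper hyperbolic spaces by C. Yang and W. Yang \cite{YY}, and to convergence groups by C. Yang \cite{Y}.

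Let $S$ be an oriented hyperbolic surface of finite area, other than the thrice-punctured sphere. Let $G$ be a subgroup of $\Mod(S)$ that is \textbf{non-elementary}, meaning that it contains two independent pseudo-Anosov elements. J. McCarthy and A. Papadopoulos \cite{MP} define its limit set $\Lambda_G\subset\PML(S)$ to be the closure of the set of pseudo-Anosov fixed points. Their domain of discontinuity $\Delta_G$ consists of the laminations having positive intersection number with every limit point. The \textbf{weak hull} $\WH_G$ is the union of the geodesics in Teichm\"uller space $\T(S)$ with both directions in $\Lambda_G$. A limit point is \textbf{conical} if the rays in its direction have bounded neighborhoods containing infinitely many points of an orbit. R. Kent and C. Leininger used these notions to describe the convex cocompact groups of B. Farb and L. Mosher \cite{FM}.

\begin{theorem}[Kent--Leininger \cite{KL}]\label{kl}
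For finitely generated $G$, convex cocompactness is equivalent to each of the following: every limit point is conical; $\WH_G/G$ is compact; the Kleinian manifold $\dot M_G=(\T(S)\cup\Delta_G)/G$ is compact.
\end{theorem}

Convex cocompactness has since been characterized by uniform convergence \cite{KL2}, by stability \cite{DT}, and as the property of being undistorted and purely pseudo-Anosov \cite{BBKL}. Mosher asked for a theory of geometric finiteness that allows reducible elements \cite{Mos}. Definitions have been proposed in terms of hierarchical boundaries \cite{DHS} and of the complex of curves \cite{DDLS,A+}, but we know of no counterpart of Theorem \ref{kl} for them.

We prove the theorems of Beardon--Maskit and Bishop for all non-elementary subgroups of $\Mod(S)$, and extend each of the three criteria of Theorem \ref{kl} to groups with cusps.

Two laminations \textbf{bind} if they are the two directions of a Teichm\"uller geodesic. When failure to bind is a transitive relation on $\Lambda_G$, the group acts on the quotient $\Lambda_G/\!\sim$ as a convergence group. We call $G$ \textbf{geometrically finite} if the relation is transitive and this convergence action is geometrically finite. Such a group is hyperbolic relative to finitely many reducible subgroups, and $\Lambda_G/\!\sim$ is its Bowditch boundary. We call a limit point \textbf{bounded parabolic} if it is disjoint from a multicurve $\sigma$ whose stabilizer in $G$ is infinite and acts cocompactly on the set of limit points that cross $\sigma$.

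\begin{theorem}\label{main}
For any non-elementary subgroup $G$ of $\Mod(S)$, the following are equivalent:
\begin{enumerate}
\item $G$ is geometrically finite.
\item Every limit point is conical or bounded parabolic.
\item Every filling limit point is conical.
\item Fewer than continuum many filling limit points are non-conical.
\item Some compact subset of $\T(S)/G$ meets the image of every geodesic with both directions in $\Lambda_G$.
\item There is a compact subset of $\dot M_G$ such that no component of the preimage of its complement is preserved by a pseudo-Anosov element of $G$.
\end{enumerate}
\end{theorem}

We do not assume finite generation, and (3) and (4) assume nothing about the non-filling limit points. Finitely generated non-elementary Veech groups satisfy (3), since their parabolic directions are multicurves. In the absence of reducible elements we obtain a strengthening of Theorem \ref{kl}.

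\begin{corollary}\label{cor}
Let $G$ be non-elementary, with no reducible element of infinite order. If $G$ is not convex cocompact, then it has continuum many non-conical filling limit points, with distinct supports, and $\WH_G$ contains bi-infinite geodesics arbitrarily far from any given orbit.
\end{corollary}

The proofs for hyperbolic spaces rest on thin triangles, and the proof in \cite{Y} on the convergence property. Neither is available here. Failure to bind is not transitive on $\PML(S)$, and so one side of a Teichm\"uller triangle may visit an orbit that the other two sides avoid. Most of our work goes into deducing transitivity on $\Lambda_G$.

We give the set $N$ of non-conical limit points a complete metric in which convergence means that the rays leave the orbit uniformly. It plays the role of the orbit uniform metric of \cite{Y}. Each of (4), (5) and (6) implies that every nonempty closed invariant subset of $N$ has a nonempty open part that is precisely invariant under a subgroup without pseudo-Anosov elements. From this we show that a sequence of orbit points, each near the ray from its predecessor to a given limit point, cannot drift away from the first ray [Theorem \ref{drift}]. It follows that $N$ has minimal invariant sets, and these give rise to the cusps [Theorem \ref{cusps}].

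Kent and Leininger \cite{KL} and U. Hamenst\"adt \cite{Ham} also showed that convex cocompact groups are those that quasi-isometrically embed in the complex of curves $\C(S)$. A group is \textbf{reducibly geometrically finite} if it is hyperbolic relative to finitely many reducible subgroups and its coned-off Cayley graph equivariantly quasi-isometrically embeds in $\C(S)$. It is \textbf{parabolically geometrically finite} if, moreover, those subgroups are virtually groups of multitwists \cite{DDLS,A+}. We allow the reducible subgroups to be infinitely generated.

\begin{theorem}\label{complex}
A non-elementary subgroup $G$ of $\Mod(S)$ is geometrically finite if and only if it is reducibly geometrically finite and failure to bind is transitive on $\Lambda_G$.
\end{theorem}

The last condition cannot be dropped. In Section \ref{example} we construct a parabolically geometrically finite group with continuum many non-conical filling limit points.

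\section{Background}

\subsection{Laminations}\label{lams}

A lamination is a nonzero element of $\ML(S)$ or its projective class, and a curve is essential, simple and closed. Two laminations \textbf{cross} if their intersection number is positive, and are \textbf{disjoint} otherwise. They bind exactly when no lamination is disjoint from both. A lamination is \textbf{filling} if it crosses every curve, and then any lamination disjoint from it has the same support. We use the following facts.

\begin{itemize}
\item If $\nu$ is not filling, some curve is disjoint from every lamination that is disjoint from $\nu$: take a boundary curve of the subsurface filled by a minimal component. So two laminations that do not bind are disjoint from a common curve, unless they are filling with the same support.
\item For a set $U$ of laminations, let $U^\perp$ be the set of curves disjoint from all of them. Ascending chains of such sets stabilize, as $U^\perp$ is determined by the subsurface that $U$ fills.
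\item If $i(\xi,\cdot)\le A\,i(\lambda,\cdot)$ for some $A$, then the support of $\xi$ lies in that of $\lambda$ \cite{Wal}.
\item An infinite subgroup of $\Mod(S)$ has an element of infinite order, and it either contains a pseudo-Anosov element or is reducible, that is, preserves a multicurve. The stabilizer of the support of a filling lamination is finite or virtually generated by a pseudo-Anosov element \cite{Iv,MP}.
\end{itemize}

\subsection{Convergence groups}\label{conv}

We write $g_n\to\infty$ if $g_n$ leaves every finite subset of $G$. An action on a compact metrizable space $B$ is a \textbf{convergence action} if every sequence $g_n\to\infty$ has a subsequence that converges to a constant locally uniformly off one point. A point $z$ is \textbf{conical} for the action if there are $g_n$ and $a\ne b$ with $g_nz\to b$ and $g_nz'\to a$ for all $z'\neq z$. It is \textbf{bounded parabolic} if its stabilizer is infinite, has no loxodromic element, and acts cocompactly on $B-\{z\}$. The action is \textbf{geometrically finite} if every point is of one of these kinds. It is then cocompact on pairs of distinct points \cite{Tuk}; see also \cite{Ger}, where the converse is proved. Moreover, $G$ is then hyperbolic relative to the maximal parabolic subgroups, with Bowditch boundary $B$ \cite{Bow,Yam}. See \cite{Hru,GP} for infinitely generated groups.

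Let $\Gamma$ be the coned-off Cayley graph for a finite relative generating set. The Bowditch boundary is the union of $\partial\Gamma$ and the set of cone vertices, and it compactifies $G$ as follows (see \cite[Section 8]{Bow}). If $g_n\to\infty$, then along a subsequence, geodesics $[1,g_n]$ either converge to a ray, or share an initial segment ending at a cone vertex which they leave along distinct edges. The subsequence converges to the end of the ray or to that vertex, respectively.

\subsection{Intersection functions}

Regard a lamination $\mu$ as the function $i(\mu,\cdot)$ on $\ML(S)$, and let $\F$ be the set of nonempty finite sums of such functions. The intersection number extends bilinearly to $\F$ and is monotone in each variable. Crossing and binding make sense in $\F$. We say that $y$ \textbf{dominates} $x$, written $x\preceq y$, if $x\le Ay$ for some $A$. They are \textbf{comparable}, written $x\asymp y$, if each dominates the other.

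Let $o\in\F$ be an integer multiple of the sum of two curves that bind. By compactness of $\PML(S)$ we may take the multiple so large that $i(x,y)\le i(x,o)\,i(y,o)$ on $\F$. \emph{We write $g$ for the function $go$} when $g$ is a mapping class. Then
\begin{equation}\label{basic}
x\le i(x,g)\,g\qquad\text{and}\qquad i(x,y)\le i(x,g)\,i(y,g).
\end{equation}
Put $\|x\|=i(x,o)$. The number $\|g\|=\|g^{-1}\|$ tends to infinity with $g$, and $i(\gamma,g)\ge1$ for every curve $\gamma$. Convergence in $\F$ is projective: $x_n\to x$ means that $\big|x_n/\|x_n\|-x/\|x\|\big|\le\delta_no$ with $\delta_n\to0$. Limits are scaled to have norm one.

Let $\beta_g(x,y)$ be the largest number $\beta$ such that
\[
\beta g\le\frac{x}{i(x,g)}+\frac{y}{i(y,g)},\qquad\text{and let}\qquad
\omega_g(x,y)=\frac{i(x,y)}{i(x,g)\,i(y,g)}.
\]
We omit the subscript when $g=1$, so that $\beta_g(x,y)=\beta(g^{-1}x,g^{-1}y)$. Both functions are continuous in the projective classes of $x$ and $y$, and $\beta_g\le2$ and $\omega_g\le1$. The first is positive when $x$ and $y$ bind, and the second when they cross. Replacing $x$, $y$ or $g$ by a comparable function changes $\beta_g(x,y)$ by a factor controlled by the constant of comparability. Note that $\beta_g(g,y)\ge1/\|o\|$.

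Pairing the definition of $\beta_g$ with $z\in\F$ gives our substitute for thin triangles:
\begin{equation}\label{thin}
\beta_g(x,y)\le\omega_g(x,z)+\omega_g(y,z).
\end{equation}
In particular $\beta_g(x,y)\le\omega_g(x,y)$ if $y$ is a lamination, and
\begin{equation}\label{curve}
\beta_g(o,\xi)\le\|\gamma\|/\|g\|\quad\text{if the curve $\gamma$ is disjoint from $\xi$.}
\end{equation}
Substituting the inequality defining $\beta_g(x,y)$ into the one defining $\beta_h(g,y)$, and using (\ref{basic}), gives
\begin{equation}\label{compose}
\beta_g(x,y)\,\beta_h(g,y)\le3\,\beta_h(x,y).
\end{equation}

\subsection{Teichm\"uller geodesics}

Fix $X_0\in\T(S)$. Suppose that $x$ and $y$ bind, and that each is a lamination or a mapping class. Let $\tau(x,y)$ be the Teichm\"uller line, ray or segment joining them, where $g$ stands for $gX_0$.

\begin{lemma}\label{dict}
Each of $\d_\T(gX_0,\tau(x,y))$ and $1/\beta_g(x,y)$ is bounded above in terms of the other, uniformly for $X_0$ in a compact set.
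\end{lemma}

\begin{proof}
Let $\mu_\pm$ be the directions of $\tau=\tau(x,y)$, scaled so that $e^{\pm t}\mu_\pm$ are the foliations of the unit area differential at $\tau(t)$. Put $w_t=e^{-t}\mu_-+e^t\mu_+$. The unit area differentials over a closed ball form a compact set, so $w_t\asymp g$ with a constant depending only on a bound for $\d_\T(gX_0,\tau(t))$. Thus each of $x$ and $y$ is either a multiple of $\mu_\pm$ or uniformly comparable to $w_t$ at an endpoint. It follows that the positive combinations of $x$ and $y$ agree, up to uniform comparability, with the multiples of the $w_t$ along $\tau$.

If $gX_0$ is near $\tau$, then $g\asymp sx+s'y$ with controlled constant. Pairing with $g$ bounds $s\,i(x,g)$ and $s'\,i(y,g)$ above, and so bounds $\beta_g(x,y)$ below.

Conversely, a lower bound on $\beta_g(x,y)$ gives $g\asymp\rho w_t$ for some $\rho$ and $t$, with controlled constant. Since $i(w_t,w_t)=2$, the number $\rho$ is bounded. Minsky's inequality $i(\mu,\nu)^2\le\ext_X(\mu)\,\ext_X(\nu)$ \cite{Min} gives $w_t^2\le4\,\ext_{\tau(t)}$, while $\ext_{gX_0}$ is uniformly comparable to $g^2$. Kerckhoff's formula $\d_\T(X,Y)=\frac12\log\sup(\ext_X/\ext_Y)$ \cite{Ker} now bounds the distance.
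\end{proof}

In particular, $\xi$ is non-conical if and only if $\beta_g(o,\xi)\to0$ as $g\to\infty$ in $G$. By (\ref{curve}), conical points are filling.

\section{Dynamics on $\PML(S)$}

From now on $G$ is non-elementary.

\subsection{Limit sets}\label{limits}

If $g_n\to\infty$, then a subsequence of $g_n/\|g_n\|$ converges to a sum of two elements of $\ML(S)$. The sum has zero self-intersection, and so is a lamination. Let $\Lambda$ be the set of these limits. It contains $\Lambda_G$, and $\Gb=G\cup\Lambda$ is a metrizable compactification of the discrete set $G$.

\begin{lemma}\label{dom}
Suppose that $g_n^{\pm1}\to\lambda_\pm\in\Lambda$, and that $x_n\to x$ and $g_nx_n\to y$ in $\F$.
\begin{enumerate}
\item[(a)] If $x$ crosses $\lambda_-$, then $y\preceq\lambda_+$ and $g_nx\to y$.
\item[(b)] If $x$ binds with $\lambda_-$, then $y\asymp\lambda_+$, with a constant depending only on a lower bound for $\beta(x,\lambda_-)$.
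\end{enumerate}
\end{lemma}

\begin{proof}
Scale so that $\|x_n\|=1$. Then $\|g_nx_n\|/\|g_n\|\to i(x,\lambda_-)$. Applying $g_n$ to $x_n\le o$ and to $|x_n-x|\le\delta_no$ gives $g_nx_n\le g_n$ and $|g_nx_n-g_nx|\le\delta_n\|g_n\|o$, which proves (a). For (b), take $\epsilon<\beta(x,\lambda_-)\le i(x,\lambda_-)$. For large $n$ we have $\epsilon o\le x_n+g_n^{-1}/\|g_n\|$. Apply $g_n$, divide by $\|g_n\|$, and pass to the limit.
\end{proof}

One of the two fixed laminations of a given pseudo-Anosov element of $G$ binds with $\lambda_-$, uniformly so by compactness. So by (b), \emph{every point of $\Lambda$ is uniformly comparable to a point of $\Lambda_G$}. We may therefore use $\Lambda$ in place of $\Lambda_G$ in the definition of $\Delta_G$ and in conditions (1), (3) and (5).

Suppose for a moment that failure to bind is transitive. It is a closed relation, so $B=\Lambda/\!\sim$ is compact and metrizable. By (b), the actions on $B$ and on $G\cup B$ are convergence actions, with $[\lambda_+]$ attracting and $[\lambda_-]$ repelling. Since $\beta_g(o,\xi)=\beta(g^{-1},g^{-1}\xi)$, it follows that $\xi$ is conical if and only if $[\xi]$ is conical for the action on $B$. Pseudo-Anosov elements are loxodromic, so a parabolic subgroup preserves a multicurve. Its accumulation points in $\Lambda$ are disjoint from that multicurve, so the class it fixes contains no filling lamination. Thus (1) implies (3) in Theorem \ref{main}. Clearly (2) implies (3), and (3) implies (4).

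\subsection{Non-conical limit points}

Let $N$ be the set of non-conical points of $\Lambda$. Fix a metric $\d$ on $\Lambda$, and give $N$ the complete metric
\[
\d(\xi,\eta)+\sup_{g\in G}|\beta_g(o,\xi)-\beta_g(o,\eta)|.
\]
A sequence $\xi_n\in N$ converges in $N$ if and only if it converges in $\Lambda$ and $\beta_{g_n}(o,\xi_n)\to0$ whenever $g_n\to\infty$. As $h\asymp o$ for each $h\in G$, the group acts on $N$ by homeomorphisms. By (\ref{curve}), the two topologies agree on the set of points disjoint from a given curve.

A \textbf{cell} of a closed invariant set $M\subset N$ is a nonempty relatively open set $U\subset M$ whose distinct translates are disjoint and whose stabilizer contains no pseudo-Anosov element. We say that $G$ \textbf{has cells} if every nonempty closed invariant subset of $N$ has one.

\begin{proposition}\label{cantor}
If a closed invariant set $M\subset N$ has no cell, then each nonempty open subset of $M$ contains a Cantor set of filling laminations, any two of which bind. In particular, (4) implies that $G$ has cells.
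\end{proposition}

\begin{proof}
Suppose that some lamination $\nu$ is disjoint from every point of a nonempty open set $U\subset M$. After shrinking $U$, we find a subgroup $P$ without pseudo-Anosov elements that contains every $g$ with $gU\cap U\neq\emptyset$. Then $PU$ is a cell, which is a contradiction.

If $\nu$ is filling, let $P$ be the stabilizer of its support. It has no pseudo-Anosov element, since the fixed laminations of those are uniquely ergodic and conical. Otherwise $U^\perp$ is nonempty, and we shrink $U$ so that all its nonempty open subsets $U'$ have $U'^\perp=U^\perp$. If $gU$ meets $U$, then $gU^\perp=(gU\cap U)^\perp=U^\perp$. Let $P$ be the stabilizer of $U^\perp$. It has no pseudo-Anosov element, as $U^\perp$ is bounded in $\C(S)$.

So every nonempty open subset of $M$ contains two points that cross, and a point crossing any given curve. Enumerate the curves as $\gamma_1,\gamma_2,\dots$. For finite binary words $w$, choose nonempty open sets $U_w$ with $\overline{U_{w0}}\cup\overline{U_{w1}}\subset U_w$ such that every point of $U_{w0}$ crosses every point of $U_{w1}$. If $w$ has length $n$, we also require that $U_w$ have diameter at most $2^{-n}$ and that its points cross $\gamma_n$. Completeness provides the Cantor set.
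\end{proof}

\subsection{Chains}

Let $0<\epsilon\le1/\|o\|$. An \textbf{$\epsilon$--chain} toward $\xi\in\Lambda$ is a sequence $g_0,\dots,g_k$ in $G$ with
\[
\beta_{g_j}(g_{j-1},\xi)\ge\max\{\epsilon,\ 2/i(g_{j-1},g_j)\}\qquad(1\le j\le k).
\]

\begin{lemma}\label{weak}
Along an $\epsilon$--chain, $i(\xi,g_j)\le\frac12i(\xi,g_{j-1})$ and $\omega_{g_j}(g_0,\xi)\ge\epsilon/2$.
\end{lemma}

\begin{proof}
The first inequality follows from $\beta_{g_j}(g_{j-1},\xi)\le\omega_{g_j}(g_{j-1},\xi)$. The second holds for $j=0$. If it first fails at $j$, then (\ref{thin}) with $z=g_0$ gives $\omega_{g_j}(g_{j-1},g_0)\ge1/i(g_{j-1},g_j)$, that is, $i(g_0,g_j)\le i(g_0,g_{j-1})$. But then $\omega_{g_j}(g_0,\xi)\ge2\,\omega_{g_{j-1}}(g_0,\xi)\ge\epsilon$.
\end{proof}

We want such a bound with $\beta$ in place of $\omega$. We first need a source of convergent sequences in $N$.

\begin{lemma}[Splicing]\label{splice}
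Suppose that $u_n^{\pm1}\to\lambda_\pm\in\Lambda$, and that $\eta'\in\Lambda$ crosses $\lambda_-$ but does not bind with it. If $u_n\eta'\to\eta$ in $\Lambda$ and $\eta$ does not dominate $\lambda_+$, then $u_n\eta'\to\eta$ in $N$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a curve disjoint from $\eta'$ and $\lambda_-$, and let $\eta_n=u_n\eta'/\|u_n\eta'\|$. Then $\|u_n\gamma\|/\|u_n\|\to0$ and $i(\eta_n,u_n)=O(1/\|u_n\|)$.

Suppose that, along a subsequence, $\beta_{g_n}(o,\eta_n)\ge\delta>0$ with $g_n\to\infty$. By (\ref{curve}), $\delta\|g_n\|\le\|u_n\gamma\|$, so $\|g_n\|/\|u_n\|\to0$. Since $i(\eta_n,g_n)\ge1/\|g_n\|$, this gives $\omega_{g_n}(\eta_n,u_n)\to0$. By (\ref{thin}), eventually $\omega_{g_n}(o,u_n)\ge\delta/2$. Using (\ref{basic}), this bound, and the definition of $\beta$ in turn,
\[
\frac{u_n}{\|u_n\|}\le\frac{i(u_n,g_n)}{\|u_n\|}\,g_n\le\frac2\delta\,\frac{g_n}{\|g_n\|}\le\frac2{\delta^2}\Big(\frac{o}{\|g_n\|^2}+\eta_n\Big).
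\]
In the limit $\lambda_+\preceq\eta$, a contradiction.
\end{proof}

\begin{theorem}[No drift]\label{drift}
If $G$ has cells, then for each $\epsilon$ there is a $c>0$ such that every $\epsilon$--chain $g_0,\dots,g_k$ toward any $\xi\in\Lambda$ satisfies $\beta_{g_k}(g_0,\xi)\ge c$.
\end{theorem}

\begin{proof}
To a chain associate the pairs $s_j=(g_j^{-1}g_0,\,g_j^{-1}\xi)\in\Gb\times\Lambda$ and the steps $h_j=g_j^{-1}g_{j-1}\in\Gb$, so that $s_j=h_js_{j-1}$. Let $E$ be the closure of the set of all triples $(s_{j-1},h_j,s_j)$ arising from $\epsilon$--chains. Let $\Omega$ be the compact space of bi-infinite sequences $(s_j,h_j)$ with $(s_{j-1},h_j,s_j)\in E$ and $\beta(s_j)=0$ for all $j$.

Suppose that there are chains with $\beta(s_k)\to0$. We have $\beta(s_0)\ge1/\|o\|$, and $\beta(s_j)\ge\frac\epsilon3\beta(s_{j-1})$ by (\ref{compose}). So $k\to\infty$, and $\beta(s_{k-m})\to0$ for each $m$. By compactness, $\Omega$ is nonempty. For a sequence in $\Omega$, write $s_j=(\eta_j,\zeta_j)$. By Lemma \ref{weak}, $\eta_j$ and $\zeta_j$ cross. As they do not bind, they are laminations disjoint from a common curve.

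If $h_j\in G$, then $\zeta_j=h_j\zeta_{j-1}$ and $\beta(h_j,\zeta_j)\ge2/\|h_j\|$. For a curve $\gamma$ disjoint from $\zeta_{j-1}$, inequality (\ref{thin}) with $z=h_j\gamma$ then gives $\|h_j\gamma\|\le\frac12\|\gamma\|$. This cannot go on forever, so every sequence in $\Omega$ has some $h_j$ in $\Lambda$. The set $\{h_0\in\Lambda\}$ therefore has positive mass for a shift-invariant probability measure on $\Omega$. By Poincar\'e recurrence, some sequence in $\Omega$ has $h_j\in\Lambda$ for arbitrarily negative $j$. Fix such a sequence, and call the indices with $h_j\in\Lambda$ \textbf{long}.

At a long index $j$, the definition of $E$ provides $u_n\in G$ with $u_n^{\pm1}\to\lambda_\pm$, where $\lambda_+=h_j$ binds with $\zeta_j$, and pairs $s'_n\to s_{j-1}$ with $u_ns'_n\to s_j$. Lemma \ref{dom}(b), applied to $u_n^{-1}$, gives $\zeta_{j-1}\asymp\lambda_-$. So $\eta_{j-1}$ crosses $\lambda_-$ without binding with it, and $u_n\eta_{j-1}\to\eta_j$ by Lemma \ref{dom}(a). Also, $\eta_j$ does not dominate $\lambda_+$, since it does not bind with $\zeta_j$. By Lemma \ref{splice}, $u_n\eta_{j-1}\to\eta_j$ in $N$.

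Let $U$ be a cell of the closure of $\bigcup_jG\eta_j$ in $N$. Some $\eta_J$ lies in a translate $U_J$ of $U$. We claim that each $\eta_j$ with $j\le J$ lies in a translate $U_j$. If $j$ is not long, take $U_{j-1}=h_j^{-1}U_j$. If $j$ is long, then $u_n\eta_{j-1}\in U_j$ for large $n$, so $u_n^{-1}U_j$ is eventually a fixed translate $U_{j-1}$. In particular the stabilizer of $U$ is infinite, and so it preserves a multicurve $\sigma$. Let $\sigma_j$ be the translate of $\sigma$ corresponding to $U_j$.

At a long index $j\le J$ we have $u_n\sigma_{j-1}=\sigma_j$ for large $n$, so $\lambda_+$ is disjoint from $\sigma_j$ and $\lambda_-$ is disjoint from $\sigma_{j-1}$. Hence $\zeta_j$ crosses $\sigma_j$, while $\zeta_{j-1}$ is disjoint from $\sigma_{j-1}$. Let $l$ be the last long index before $j$. The pair $(\zeta_{j-1},\sigma_{j-1})$ is a translate of $(\zeta_l,\sigma_l)$. But one pair is disjoint and the other crosses, a contradiction.
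\end{proof}

\subsection{Cusps}

\begin{theorem}[Cusps]\label{cusps}
If $G$ has cells, then $N$ has an invariant partition into open sets, called \textbf{cusps}, which fall into finitely many orbits. Each cusp $C$ is the set of points of $\Lambda$ disjoint from a multicurve whose stabilizer is infinite and acts cocompactly on $\Lambda-C$. Every point of $C$ binds with every point of $\Lambda-C$.
\end{theorem}

\begin{proof}
\textbf{Step 1: minimal sets.} For $\epsilon\ge0$ let
\[
K_\epsilon=\big\{\xi\in N\ \big|\ \beta_h(o,\xi)\le\max\{\epsilon,2/\|h\|\}\text{ for all }h\in G\big\}.
\]
If $\epsilon_n\to0$, then any sequence $\xi_n\in K_{\epsilon_n}$ subconverges in $N$ to a point of $K_0$. In particular $K_0$ is compact.

Let $\xi\in N$ and $b\in G$, and let $\epsilon>0$ be small. The terms of an $\epsilon$--chain from $b$ toward $\xi$ are distinct by Lemma \ref{weak}. Since $\xi$ is not conical, Theorem \ref{drift} confines them to a finite set. The last term $g$ of a chain that cannot be extended satisfies
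\begin{equation}\label{descent}
\beta_g(b,\xi)\ge c(\epsilon)\qquad\text{and}\qquad g^{-1}\xi\in K_\epsilon.
\end{equation}
So every nonempty closed invariant subset of $N$ meets $K_0$. By Zorn's lemma, each contains a minimal one.

\medskip
\textbf{Step 2: the cusp of a minimal set.} Let $M$ be minimal, and let $U$ be a cell of $M$ with stabilizer $P$. The translates of $U$ partition $M$, so $U$ is closed in $N$ and every $P$--orbit in $U$ is dense. For some $\epsilon>0$, the set $K_\epsilon$ meets only finitely many translates of $U$, since points in distinct translates cannot converge in $N$. So for $\xi\in U$, the elements $g$ in (\ref{descent}) lie in finitely many cosets $Pf$. Hence there is a $c>0$ such that
\begin{equation}\label{gate}
\text{for all $b\in G$ and $\zeta\in U$ there is a $p\in P$ with $\beta_p(b,\zeta)\ge c$.}
\end{equation}

Suppose that $x_n\to\xi$ in $\Gb$, that $p_n\to\lambda_+\in\Lambda$, and that $\beta_{p_n}(x_n,\zeta)\ge c$. Dividing
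\[
c\,p_n\le\frac{x_n}{i(x_n,p_n)}+\frac{\zeta}{i(\zeta,p_n)}\le2p_n
\]
by $\|p_n\|$ and passing to a limit shows that
\begin{equation}\label{either}
\xi\preceq\lambda_+\quad\text{or}\quad\zeta\preceq\lambda_+.
\end{equation}

Apply (\ref{gate}) to elements $b_n\to\zeta$. As $\beta_p(\zeta,\zeta)=0$, the resulting $p_n$ tend to infinity. So $P$ is infinite, and it preserves a multicurve $\sigma$. Let $C$ be the set of points of $\Lambda$ disjoint from $\sigma$, and call any set obtained in this way a cusp. All accumulation points of $P$ lie in $C$, so $\zeta\in C$ by (\ref{either}). Thus $U\subset C$, and $U$ is compact.

Call a point of $C$ \textbf{shielded} if it binds with every point of $\Gb-C$. Let $\gamma$ be a curve disjoint from some $\zeta\in U$. For $b$ and $p$ as in (\ref{gate}), inequalities (\ref{basic}) and (\ref{thin}) give
\[
i(b,\sigma)\le\|\sigma\|\,i(b,p)\le\|\sigma\|\,i(b,\gamma)/c.
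\]
So every point of $\Lambda$ disjoint from $\gamma$ lies in $C$. Therefore \emph{a point $\lambda\in C$ is shielded if $\{\lambda\}^\perp\subset\{\zeta\}^\perp$ for some $\zeta\in U$.} In particular, the points of $U$ are shielded.

\medskip
\textbf{Step 3: shielded limits.} Fix $\zeta\in U$. We find a neighborhood $V$ of $\zeta$ in $\Lambda$ with the following property: \emph{if $p_n\in P$, $p_n^{\pm1}\to\lambda_\pm\in\Lambda$, and $\lambda_+$ dominates a point of $V$, then both $\lambda_\pm$ are shielded.}

Suppose first that two points of $U$ cross. Let $V$ be the set of points that cross some point of $U$. It is open and $P$--invariant, so it contains $U$. If $\lambda_+$ dominates a point of $V$, then it crosses some $\zeta'\in U$. By Lemma \ref{dom}(a), the points $p_n^{-1}\zeta'$ accumulate at a point of $U$ dominated by $\lambda_-$. So $\lambda_-$ is shielded and dominates a point of $V$. By symmetry, $\lambda_+$ is shielded.

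Now suppose that the points of $U$ are pairwise disjoint. Their minimal components have finitely many supports. These fill disjoint subsurfaces, possibly annuli, which $P$ permutes. Let $\sigma'$ be the multicurve formed by their boundaries. Among the laminations disjoint from $\sigma'$, having a component in a given one of these subsurfaces is an open condition. Choose $V$ so that each of its points disjoint from $\sigma'$ has a component in every subsurface $Y$ filled by a component of $\zeta$. If $\lambda_+$ dominates a point of $V$, that point is disjoint from $\sigma'$, and so $\lambda_+$ has a component in every such $Y$ by Section \ref{lams}. It suffices to show that a curve meeting such a $Y$ essentially crosses both $\lambda_\pm$.

A subgroup of finite index in $P$ preserves each subsurface, and acts on each non-annular one trivially or by powers of a pseudo-Anosov map. Being shielded is invariant under $P$ and under comparability. So, after passing to a subsequence and multiplying on the right by a fixed element, we may assume that the $p_n$ lie in this subgroup.

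If $Y$ is not an annulus, then $\lambda_+$ crosses a curve $\gamma\subset Y$. The curves $p_n^{-1}\gamma$ are unbounded, so they accumulate at a lamination filling $Y$. This lamination is dominated by $\lambda_-$, by Lemma \ref{dom}(a). By symmetry, $\lambda_+$ also dominates a lamination filling $Y$.

If $Y$ is an annulus with core $\alpha$, then $p_n^{\pm1}o$ crosses $\alpha$ a fixed number of times. Measuring length in a thin collar shows that the weight of $\alpha$ in $\lambda_\pm$ is a fixed positive multiple of $\lim\d_Y(o,p_n^{\pm1}o)/\|p_n\|$, where $\d_Y$ is the subsurface projection distance. The two limits are equal, and $\alpha$ is a leaf of $\lambda_+$, so it is a leaf of both.

\medskip
\textbf{Step 4: a shielded neighborhood.} Suppose that $x_n\to\xi\in V$ and $\beta_{p_n}(x_n,\zeta)\ge c$, with $x_n\in\Gb$ and $p_n\to\infty$ in $P$. Pass to a subsequence so that $p_n^{\pm1}\to\lambda_\pm$ and $p_n^{-1}x_n\to\eta$. Then $\eta$ binds with a point of $U$, so $\eta\notin C$. By (\ref{either}) and Step 3, both $\lambda_\pm$ are shielded. With Lemma \ref{dom}(b), this gives
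\begin{equation}\label{return}
\beta_{p_n}(o,x_n)\to\beta(\lambda_-,\eta)>0\qquad\text{and}\qquad\xi\asymp\lambda_+.
\end{equation}

Take $x_n\in G$ and use (\ref{gate}). We find that each $\xi\in V$ is either a shielded point of $C$, or satisfies $\beta_p(\xi,\zeta)\ge c$ for some $p\in P$. If points $\xi_n$ of the second kind converge to $\zeta$ in $\Lambda$, then the corresponding $p_n$ tend to infinity, and (\ref{return}) with $x_n=\xi_n$ shows that they do not converge in $N$. So some neighborhood of $\zeta$ in $N$ consists of shielded points of $C$.

\medskip
\textbf{Step 5: conclusion.} Consider the points of $N$ having a neighborhood made of shielded points of a single cusp. They form an open invariant set that meets every minimal set. By Step 1, its complement is empty.

Let $\xi$ be any point of a cusp $C$. It is a shielded point of some cusp $C'$. No two points of a cusp bind, so $C\subset C'$. As $C$ has a shielded point, also $C'\subset C$. Thus every point of a cusp is shielded, and the cusps partition $N$ into open sets. The union of an orbit of cusps is closed, so it meets the compact set $K_0$. Hence there are finitely many orbits.

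Finally, let $\xi\in\Lambda-C$, and apply (\ref{gate}) to elements $b_n\to\xi$. If the $p_n$ tended to infinity, then $\lambda_-$ would be shielded, and we would have $\xi\asymp\lambda_+\in C$ as in Step 4. So $\beta_p(\xi,\zeta)\ge c$ for some $p\in P$. By (\ref{thin}), $p^{-1}\xi$ lies in the compact set where $\omega(\cdot,\sigma)\ge c$.
\end{proof}

\begin{corollary}\label{four}
Each of conditions (1)--(4) holds if and only if $G$ has cells.
\end{corollary}

\begin{proof}
We have seen that each implies that $G$ has cells. Conversely, Theorem \ref{cusps} gives (2). Conical points are filling, so it also shows that failure to bind is transitive, and that the non-conical classes are the cusps. A loxodromic element fixes only conical points of $B$, so the cusps are bounded parabolic points of $B$. This is (1).
\end{proof}

\section{Hulls}

\begin{theorem}\label{hull}
Condition (5) holds if and only if $G$ has cells.
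\end{theorem}

\begin{proof}
By Lemma \ref{dict}, condition (5) says that there is an $\epsilon>0$ such that any binding $x,y\in\Lambda$ have $\beta_g(x,y)\ge\epsilon$ for some $g\in G$. If $G$ has cells, this follows from cocompactness on pairs of distinct points of $B$.

Suppose that such an $\epsilon$ exists and that some nonempty closed invariant $M\subset N$ has no cell. We choose nonempty open sets $U_j\subset M$ with $\overline{U_{j+1}}\subset U_j$ and diameters tending to zero, so that the points of $U_j$ cross the $j$th curve. Given $U_j$, Proposition \ref{cantor} provides binding points $\xi_j,\xi_j'\in U_j$. Take $g_j$ with $\beta_{g_j}(\xi_j,\xi'_j)\ge\epsilon$. By (\ref{thin}) with $z=o$, we may choose $U_{j+1}$ near $\xi_j$ or $\xi_j'$ so that $\omega_{g_j}(o,\cdot)>\epsilon/3$ on $U_{j+1}$.

The $U_j$ shrink to a filling point $\xi\in N$, and $g_j\to\infty$. Put $n_j=\|g_j\|$. Points $\eta\in U_{j+1}$ of norm one have $i(\eta,g_j)=O(1/n_j)$. Also $\epsilon g_k\le n_k(\xi_k+\xi_k')$. Hence
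\[
i(\xi,g_j)=O(1/n_j)\qquad\text{and}\qquad i(g_j,g_k)=O(n_k/n_j)\quad\text{for }k>j.
\]
Pass to a subsequence so that $g_j^{-1}\to a$ and $g_j^{-1}\xi\to b$. These points of $\Lambda$ cross, and they do not bind since $\xi\in N$. So some curve $\gamma$ is disjoint from both.

For $k>j$, put $x=n_j\,g_ja$ and $y=i(\xi,g_k)\,g_kb$. There is a decreasing sequence $\delta_j\to0$ with
\begin{equation}\label{close}
|x-o|\le\delta_jn_j\,g_j\qquad\text{and}\qquad|y-\xi|\le\delta_k\,g_k/n_k.
\end{equation}
It follows that $i(x,g_l)=O(n_l)$ and $i(y,g_l)=O(1/n_l)$ for $l\in\{j,k\}$, and that $i(x,y)=1+O(\delta_j)$. The lamination $x$ is not filling, so it binds with $\xi$, and $y\to\xi$ as $k\to\infty$. So for each $j$ we may choose $k$ so that $x$ and $y$ bind.

Take $g$ with $\beta_g(x,y)\ge\epsilon$, and put $u=i(x,g)$. As $\epsilon\le\omega_g(x,y)\le1$, the number $i(y,g)$ is within a bounded factor of $1/u$. So $g=O(x/u+uy)$. Evaluating on the curves $g_j\gamma$ and $g_k\gamma$, which are disjoint from $x$ and $y$ respectively, gives $n_j=O(u)$ and $u=O(n_k)$. Pairing with $g_j$ and $g_k$ then gives $i(g,g_j)=O(u/n_j)$ and $i(g,g_k)=O(n_k/u)$. By (\ref{basic}) and (\ref{close}),
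\[
|x-o|\le O(\delta_j)\,i(x,g)\,g\qquad\text{and}\qquad|y-\xi|\le O(\delta_j)\,i(y,g)\,g.
\]
For large $j$, therefore, $\beta_g(o,\xi)\ge\epsilon/2$ and $\|g\|\ge u/2$. Since $u\to\infty$ with $j$, the point $\xi$ is conical, a contradiction.
\end{proof}

\section{Kleinian manifolds}

For $X\in\T(S)$, let $i(X,\cdot)$ be hyperbolic length, and let $i(X,g)$ be the length of the weighted curve system $go$. After scaling to norm one, $i$ is continuous on $(\T(S)\cup\PML(S))\times\Gb$. Put $\mathcal X=\T(S)\cup\Delta_G$, and let $Z=\PML(S)-\Delta_G$ be the set of laminations disjoint from some point of $\Lambda$. For each compact set $Q_0\subset\mathcal X$ there is a $c>0$ with
\begin{equation}\label{proper}
i(x,y)\ge c\,\|x\|\,\|y\|\qquad(x\in Q_0,\ y\in\Gb).
\end{equation}
As in \cite{MP,KL}, we use the compact Dirichlet domain
\[
\D=\{x\in\T(S)\cup\PML(S)\mid\|x\|\le\|gx\|\text{ for all }g\in G\}.
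\]
By (\ref{proper}), the translates of $\D\cap\mathcal X$ form a locally finite closed cover of $\mathcal X$.

\begin{theorem}\label{klein}
Condition (6) holds if and only if $G$ has cells.
\end{theorem}

\begin{proof}
Suppose that $G$ has cells. Define $\pi\colon Z\to B$ by sending $\nu$ to the class of any $\xi\in\Lambda$ disjoint from it. This map is well defined, equivariant and continuous. If $\nu\in\D$, then $\beta_g(o,\xi)\le\omega_g(o,\nu)\le1/\|g\|$, so $\xi\in K_0$. Thus the values of $\pi$ on $\D\cap Z$ are finitely many cusps. Extend $\pi$ to a locally constant function, with the same values, on an open neighborhood $W$ of $\D\cap Z$ in $\D$.

We first observe that if $x_n\in\D$ converge to $\nu\in Z$, and $h_nx_n\to y$ with $h_n\in G$, then $y\in Z$ and $h_n\pi(\nu)\to\pi(y)$. This is clear along a subsequence where $h_n$ is constant. If instead $h_n\to\lambda\in\Lambda$, then $\omega(h_nx_n,h_n)\le1/\|h_n\|$, so $y$ is disjoint from $\lambda$. For $\xi\in\pi(\nu)$ we have $\beta(h_n,h_n\xi)\to0$, since $\xi\in N$. So $h_n\pi(\nu)\to[\lambda]=\pi(y)$.

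We claim that, for $W$ small enough, $\pi(gx)=g\pi(x)$ whenever $x$ and $gx$ lie in $W$. If not, there are points $x_n\to\nu$ and $g_nx_n\to\nu'$ in $\D$, with $\nu,\nu'\in Z$ and $g_n\pi(\nu)\ne\pi(\nu')$. By cocompactness on pairs, there are $h_n$ such that $h_ng_n\pi(\nu)$ and $h_n\pi(\nu')$ subconverge to distinct points. But by the observation, both limits equal $\pi(y)$, where $y$ is an accumulation point of $h_ng_nx_n$. This proves the claim.

The set $\D-W$ is a compact subset of $\mathcal X$. On $\mathcal X-G(\D-W)$, the map $gx\mapsto g\pi(x)$ is well defined, equivariant and locally constant. So the stabilizer of each component fixes a cusp, and (6) holds.

Conversely, suppose that (6) holds. Write the preimage of the compact set as $Q=GQ_0$, with $Q_0$ compact. Let $\xi\in\Lambda$ have norm one. At time $t$ along $\tau(1,\xi)$, the extremal length of $\xi$ is $O(e^{-2t})$ and those of the curves of $o$ are $O(e^{2t})$. The square of hyperbolic length is at most $2\pi|\chi(S)|$ times extremal length. Translating, we find a constant $A$ with
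\[
i(X,b)\,i(X,\xi)\le A\,i(b,\xi)\le A\,\|b\|\,\|\xi\|\qquad(b\in G,\ X\in\tau(b,\xi)).
\]
If $X\in Q_0$, then (\ref{proper}) bounds $\|X\|$, and so bounds $\d_\T(X,X_0)$. Hence these rays meet $Q$ only within a fixed distance of $GX_0$. The bound is uniform for $X_0$ in a compact set.

By Lemma \ref{dict}, each $\xi\in N$ has a neighborhood in $N$ and a time $T$ such that the rays from $X_0$ to the points of that neighborhood avoid $Q$ from time $T$ on. So $\tau(1,\xi)$ ends in a component $e(\xi)$ of $\mathcal X-Q$, and $e$ is locally constant on $N$. In the same way, $e(\xi)$ does not change as the basepoint moves along a path, so $e$ is equivariant. Given a nonempty closed invariant set $M\subset N$, any nonempty fiber of $e|_M$ is a cell.
\end{proof}

Theorem \ref{main} follows from Corollary \ref{four} and Theorems \ref{hull} and \ref{klein}.

\begin{proof}[Proof of Corollary \ref{cor}]
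Suppose that $G$ has cells. It has no cusps, as it has no infinite reducible subgroup. So every limit point is conical. Moreover $G$ is hyperbolic relative to the empty collection, and so is finitely generated. By Theorem \ref{kl} it is convex cocompact. If $G$ does not have cells, apply Proposition \ref{cantor} and Theorem \ref{hull}.
\end{proof}

\section{Quasi-isometric embedding in $\C(S)$}

Write $\d_Y(g,h)$ for the distance between the projections of $go$ and $ho$ to a domain $Y\subset S$. We use throughout that $\C(S)$ is hyperbolic, and that Teichm\"uller geodesics project to uniform unparameterized quasi-geodesics in it \cite{MM1}.

\subsection{Proof of Theorem \ref{complex}}

\begin{lemma}\label{progress}
For each $R$ there is an $A$ such that, for all $x,y\in G$, at most $A\,\d_S(x,y)+A$ elements $g\in G$ have $gX_0$ within $R$ of $\tau(x,y)$.
\end{lemma}

\begin{proof}
List these elements in order along the geodesic. The corresponding points lie in a fixed thick part. By a theorem of K. Rafi \cite[Section 3]{Raf}, each proper domain $Y$ has an interval of the geodesic, disjoint from this thick part, on either side of which the projection to $Y$ moves a bounded amount. So one cut divides the list into two blocks, each of bounded $\d_Y$--diameter.

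Cut the list into $O(\d_S(x,y)+1)$ blocks of bounded $\d_S$--diameter. Suppose that a block with ends $g$ and $g'$ has bounded diameter in all domains of complexity greater than $k$. The domains of complexity $k$ with $\d_Y(g,g')$ above a fixed threshold support geodesics in a hierarchy from $g$ to $g'$, whose geodesics of greater complexity have bounded length \cite[Lemma 6.2]{MM2}. So there are boundedly many such domains. Cutting once for each, we obtain blocks of bounded diameter in all domains of complexity at least $k$. By induction we reach $O(\d_S(x,y)+1)$ blocks with all projections bounded. These have bounded cardinality by the distance formula \cite[Theorem 6.12]{MM2}.
\end{proof}

Suppose that $G$ is geometrically finite, with coned-off graph $\Gamma$. We claim that there is an $\epsilon>0$ such that $\beta_g(x,y)\ge\epsilon$ whenever $g,x,y\in G$ and $g$ lies on a geodesic $[x,y]$ of $\Gamma$. If not, there are geodesics $[x_n,y_n]$ through $1$ such that $x_n$ and $y_n$ converge to the same point of $B$. By the description in Section \ref{conv}, however, the two halves of a sequence of geodesics through $1$ cannot have the same limit. This proves the claim.

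At least half the vertices of $[x,y]$ lie in $G$. So Lemmas \ref{dict} and \ref{progress} bound $\d_\Gamma(x,y)$ linearly in terms of $\d_S(x,y)$. The reverse bound holds because the parabolic subgroups are reducible. Thus $G$ is reducibly geometrically finite.

Conversely, suppose that $G$ is reducibly geometrically finite, with Bowditch boundary $B'$, and that failure to bind is transitive. We may assume that the peripheral subgroups are infinite. Define $\phi\colon B'\to B$ as follows. The stabilizer $P_v$ of a cone vertex $v$ is reducible, so it accumulates in a single, non-filling class $\phi(v)$. A point $z\in\partial\Gamma$ determines a point of $\partial\C(S)$. By E. Klarreich's theorem \cite{Kla}, this is the support of a filling lamination, and it supports every accumulation point in $\PML(S)$ of a sequence tending to $z$. Let $\phi(z)$ be the resulting class.

The map $\phi$ is injective. This is clear except on cone vertices. For $v\ne v'$, the group $\langle P_v,P_{v'}\rangle$ contains an element loxodromic on $\Gamma$. That element is pseudo-Anosov, and so it fixes no non-filling class.

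It remains to show that $g_n\to z\in B'$ implies $g_n\to\phi(z)$ in $G\cup B$, for then $\phi$ is an equivariant homeomorphism. We may assume that $z$ is a cone vertex, and we pass to subsequences freely.

Suppose first that the $g_n$ are bounded in $\Gamma$. Along a subsequence, $g_n=p_{1,n}\cdots p_{m,n}\,a$, with $p_{j,n}\in P_{v_j}$ and with $a$ and the $v_j$ fixed. Choose the subsequence and the expression with $m$ least. Then $p_{j,n}\to\infty$ and $v_j\ne v_{j+1}$. Applying the convergence property from right to left, in both compactifications, gives $g_n\to v_1$ and $g_n\to\phi(v_1)$, as required.

Now suppose that $\d_\Gamma(1,g_n)\to\infty$ and that $g_n$ tends to a class other than $\phi(z)$. Let $u_n\in G$ lie on $[1,g_n]$ at distance $k$ or $k+1$ from $1$. For large $k$ we have $u_n\to z$, and so $u_n\to\phi(z)$ by the first case. Then $\liminf\beta(u_n,g_n)$ has a positive lower bound independent of $k$. By Lemma \ref{dict}, the segments $\tau(u_n,g_n)$ pass uniformly near $X_0$. So the Gromov product in $\C(S)$ of $u_n$ and $g_n$, based at $1$, is eventually bounded independently of $k$. But $\Gamma$ is quasi-isometrically embedded, so this product grows linearly with $k$. This contradiction completes the proof. \qed

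\subsection{An example}\label{example}

The following construction has something in common with the non-uniquely ergodic examples of \cite{LLR}.

\begin{proposition}
The mapping class group of the five-punctured sphere has a free subgroup of rank three that is parabolically geometrically finite and has continuum many non-conical filling limit points.
\end{proposition}

\begin{proof}
Place punctures at the two poles and at points $e_j$ of the equator, with $j\in\mathbb Z/3$. Let $a_j$ surround the meridian arc from the north pole to $e_j$, and let $b_j$ surround the one from the south pole to $e_{j+1}$. Then
\[
i(a_j,b_j)=i(a_j,b_{j+1})=0,\qquad i(a_j,a_{j+1})=i(b_j,b_{j+1})=i(b_j,a_{j+1})=2,
\]
and $b_{j+1}$ is the only curve disjoint from both $a_j$ and $a_{j+1}$. Let $T_j$ be the $m$th power of the product of the twists about $a_j$ and $b_j$, with $m$ large, and let $G=\langle T_1,T_2,T_3\rangle$.

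Given a reduced word $T_{j_1}^{n_1}\cdots T_{j_k}^{n_k}$, let $\alpha_r$ and $\alpha_r'$ be the images of $a_{j_r}$ and $b_{j_r}$ under its first $r$ syllables. Consecutive $\alpha_r$ cross, and the annular projections satisfy $\d_{\alpha_r}(\alpha_{r-1},\alpha_{r+1})\ge m-O(1)$. By the usual induction with Behrstock's inequality \cite{Beh}, the $\alpha_r$ cross pairwise, and $\d_{\alpha_r}(\alpha_q,\alpha_s)\ge m-O(1)$ for $q<r<s$. The same holds for the $\alpha'_r$.

So a curve disjoint from $\alpha_q$ and $\alpha_s$ is disjoint from every $\alpha_r$ between them. A curve disjoint from $\alpha_r$ and $\alpha_{r+1}$ is $\alpha_r'$ or $\alpha'_{r+1}$, so no curve is disjoint from four of the $\alpha_r$. By the Bounded Geodesic Image Theorem \cite{MM2}, each $\alpha_r$ is disjoint from some vertex of a geodesic from $\alpha_1$ to $\alpha_k$. Hence $\d_S(\alpha_1,\alpha_k)\ge k/3-1$. It follows that $G$ is free on the $T_j$, and is parabolically geometrically finite relative to the $\langle T_j\rangle$.

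Iterating $T_1$ on a filling limit point gives a limit point $\xi=sa_1+tb_1$ with $s,t>0$. As $n\to\infty$,
\[
T_{j+1}^n(sa_j+tb_j)\to(s+t)a_{j+1}+tb_{j+1}
\]
projectively. So $\Lambda_G$ contains $\eta=(s+t)a_2+tb_2$ and all the points $(s+3nt)a_1+tb_1$, and hence it contains $a_1$. Now $\xi$ and $\eta$ bind, but $a_1$ binds with neither. So $G$ is not geometrically finite, and Theorem \ref{main} applies.
\end{proof}

\section{Questions}

Bonahon's theorem produces \emph{closed} geodesics that leave every compact set. The geodesics of Theorem \ref{hull} need not be closed, and we have not been able to close them up.

\begin{question}
If some compact subset of $\T(S)/G$ meets the image of every pseudo-Anosov axis of $G$, must $G$ be geometrically finite?
\end{question}

Our construction of non-conical points gives no control over their transverse measures.

\begin{question}
If every uniquely ergodic limit point of $G$ is conical, must $G$ be geometrically finite?
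\end{question}

\end{document}
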